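# Reconstructing Predictive States at Near-Minimax Rates via Amplitude Embeddings and Sparse Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantor embeddings and Wasserstein distances give the predictive states of a symbolic process a geometry that can be clustered and plotted. We determine how quickly that geometry can be recovered from one sample path. A single estimator, with no tuning parameters, obeys two error bounds for every stationary process. One is controlled by how well the states can be clustered, and the other by how well they can be represented in a few linear coordinates, both measured in Hellinger distance over long futures. No mixing, smoothness, ergodicity, or finite hidden model is assumed. For state spaces of dimension $D$ the minimax Cantor–Wasserstein error is $n^{-1/(D+2)}$, up to logarithms. When $r$ linear coordinates leave variance $r^{-\beta}$ it is $n^{-\beta/(2\beta+4)}$, again up to logarithms.

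*Keywords:* time series, predictive states, Wasserstein distance, minimax rates, universal coding

## I. Introduction

Consider a record $X_1\dots X_n$ produced by a stationary process on an alphabet $\mathcal X$ of $m\ge2$ symbols. At each time $t$ the infinite past determines a conditional law $S_t$ for the infinite future. This law is the *predictive state* [1, 2]. We want to recover these states, and the distances between them, from the record alone.

Loomis and Crutchfield [3] proposed a convenient distance. Number the symbols by $J(x)\in\{0,\dots,m-1\}$, put $b=2m-1$, and send each future to the point
$$C(x_1x_2\dots)=\sum_{k\ge1}2J(x_k)\,b^{-k}\in[0,1].$$
The distance $W(s,s')$ between two laws on futures is the 1-Wasserstein distance between their images under $C$. They estimated states by counting the futures that follow each window of $k$ symbols, and explored the result by clustering and multidimensional scaling (MDS). Their justification is asymptotic [4] and gives no rate. Indeed, no rate holds uniformly over all stationary processes [5].

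We measure estimates $\hat S_1,\dots,\hat S_n$ and a forecast $\tilde S$, all computed from the record, by
$$R_n=\frac1n\sum_{t=1}^n\mathbb E\,W(\hat S_t,S_t),\qquad R_n'=\mathbb E\,W(\tilde S,S_n).$$
By the triangle inequality, the matrix $W(\hat S_t,\hat S_u)$ has mean entrywise error at most $2R_n$.

Rates are known for particular model families. Han, Jiang, and Wu [6] found the optimal relative-entropy prediction risk for finite hidden Markov models and for renewal processes, improving on window methods [7]. Wieck-Sosa and Shalizi [8] recently derived rates for a neural estimator, with real-valued observations and analytically parametrized states. Their results suggest that low-dimensional state spaces can be learned faster. Dimensions and covering numbers of predictive states also appear in bounds on the memory needed for a known source [9, 10] and in partially observed control [11, 12].

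Here we show that the geometry of the states alone bounds the cost of learning them, and we find the sharp exponents. To our knowledge these are the first minimax rates for classes defined only by that geometry.

The main obstacle is that a good clustering does not immediately give a good model. Rounding the state by $\epsilon$ at each step can accumulate an error $k\epsilon$ over $k$ steps, and a general transition matrix on $N$ clusters has order $N^2$ unknowns. We handle the first problem with orthogonal projections, whose squared errors add. This idea comes from the truncation of matrix product states [13] and has been applied to stochastic processes in Ref. [14]. We handle the second by routing transitions through the hubs of a distance oracle [15, 16], which leaves only order $N\log N$ unknowns.

## II. Example processes

Four kinds of process illustrate the results. The first three include examples from Ref. [3].

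1. *Countable-state processes.* The even process has two predictive states almost surely. The $\mathtt a^j\mathtt b^j$ and $\mathtt a^j\mathtt b^j\mathtt c^j$ processes, with Poisson block lengths, have countably many.
2. *Hidden Markov processes.* With $d$ hidden states, $S_t$ is a mixture of $d$ fixed laws. There may be uncountably many such mixtures.
3. *The Morse–Thue process.* Its states are point masses, and it has $O(\ell)$ words of length $\ell$, as does every primitive substitution [17].
4. *Weakly coupled chains.* Identify the symbols numbered $0$ and $m-1$ with $-1$ and $+1$. For $k\ge2$, $0<a\le 1/8$, and $\zeta:\{\pm1\}^{k-1}\to\{\pm1\}$, set
$$P_\zeta(x_1\dots x_n)=2^{-n}\prod_{i=1}^{n-k}\bigl(1+a\,x_i\,\zeta(x_{i+1}\dots x_{i+k-1})\,x_{i+k}\bigr).\tag{1}$$
Summing over either end symbol removes one factor. Thus (1) defines a stationary ergodic Markov chain of order $k$ whose $k$-blocks are uniform.

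Futures beginning with $-1$ and with $+1$ are at least $1-2/b\ge1/3$ apart under $C$. So, for laws that use only these two symbols,
$$W(s,s')\ge\tfrac13\,|s(+1)-s'(+1)|.\tag{2}$$

## III. Amplitude-embedding predictions

Write $s(w)$ for the probability that a future with law $s$ begins with the word $w$. Fix an integer horizon $T\ge2$ and put $\lambda=1-1/T$. The *amplitude embedding* of $s$ is the unit vector
$$\psi_T(s)=\Bigl(\sqrt{(1-\lambda)\lambda^{|w|}s(w)}\Bigr)_{w\in\mathcal X^*}\in\mathcal K:=\ell^2(\mathcal X^*).$$
The quantity $\|\psi_T(s)-\psi_T(s')\|^2$ is a weighted average over $k$ of the squared Hellinger distances $\sum_{|w|=k}(\sqrt{s(w)}-\sqrt{s'(w)})^2$. It is therefore at most the squared Hellinger distance between the entire futures, which is at most their relative entropy.

Define the *clustering residual* and the *scaling residual*:
$$\kappa_T(N)=\inf_{c_1,\dots,c_N\in\mathcal K}\mathbb E\min_j\|\psi_T(S_0)-c_j\|^2,$$
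$$\tau_T(r)=\inf_{\dim V\le r}\mathbb E\operatorname{dist}(\psi_T(S_0),V)^2,$$
where $V$ ranges over linear subspaces of $\mathcal K$. The first is the sum-of-squares criterion behind Ward clustering. The second is at most the variance left by $r-1$ classical MDS coordinates.

Throughout, $n\ge2$, logarithms are natural, $L=\log(mn)$, and $\lesssim$ hides an absolute constant.

**Theorem 1.** *There are estimators, depending only on $m$ and $n$, such that for every stationary process and all $T\ge2$ and $N,r\ge1$,*
$$\max(R_n,R_n')\lesssim L^2\sqrt{\kappa_T(N)+\frac{mN}{n}+\frac1T},\tag{3}$$
$$\max(R_n,R_n')\lesssim L\sqrt{\tau_T(r)+\frac{mr^2}{n}+\frac1T}.\tag{4}$$

Fix $G,D,\beta>0$. Let $\mathcal C_D$ be the class of stationary processes with $\kappa_T(N)\le GN^{-2/D}$ for all $T,N$. Let $\mathcal M_\beta$ be the class with $\tau_T(r)\le Gr^{-\beta}$ for all $T,r$. For example, a process whose states can be covered by $O(\epsilon^{-D})$ Hellinger balls of radius $\epsilon$ belongs to $\mathcal C_D$ for some $G$.

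**Theorem 2.** *Let $\mathcal R_n(\cdot)$ be the minimax value of either $R_n$ or $R_n'$ over a class. There are positive constants $c,c'$, depending on $m$, $G$, and the exponent, such that for all large $n$,*
$$c\,n^{-\frac1{D+2}}\le\mathcal R_n(\mathcal C_D)\le c'\,n^{-\frac1{D+2}}\log^2n,$$
$$c\,n^{-\frac{\beta}{2\beta+4}}(\log n)^{-\frac1{\beta+2}}\le\mathcal R_n(\mathcal M_\beta)\le c'\,n^{-\frac\beta{2\beta+4}}\log n.$$
*The estimators of Theorem 1 attain all these upper bounds simultaneously.*

The upper bounds follow from Theorem 1 with $T=n$, $N=\lceil n^{D/(D+2)}\rceil$, and $r=\lceil n^{1/(\beta+2)}\rceil$. Sections IV–VI prove Theorem 1, and Section VII proves the lower bounds.

The embedding is useful because it makes the dynamics linear. Let $\mu$ be the law of the past $\omega$, and let $\omega x$ denote $\omega$ with $x$ appended. Fix a version $S_\omega(x)$ of the next-symbol probabilities and extend it to words by $S_\omega(xw)=S_\omega(x)S_{\omega x}(w)$. On $L^2(\mu)$ define
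$$(A_xf)(\omega)=\sqrt{S_\omega(x)}\,f(\omega x),\qquad A_w=A_{w_1}\cdots A_{w_k}.$$
Stationarity gives
$$\sum_x\|A_xf\|^2=\|f\|^2.\tag{5}$$

Operators on $L^2(\mu)$ act coordinatewise on $\mathcal K$-valued functions. Put $\Psi(\omega)=\psi_T(S_\omega)$. Then $(A_w\Psi)(\omega)$ has norm $\sqrt{S_\omega(w)}$, and its coordinate $u$ is $\lambda^{-|w|/2}$ times coordinate $wu$ of $\Psi(\omega)$. Since $\lambda^T\ge1/4$, every orthogonal projection $\Pi$ on $L^2(\mu)$ satisfies
$$\sum_{|w|=k}\|(1-\Pi)A_w\Psi\|^2\le4\|(1-\Pi)\Psi\|^2\qquad(k\le T).\tag{6}$$

## IV. Wasserstein error of a mixture code

Our estimator is a mixture code [18] that is allowed to restart, as in codes for piecewise stationary sources [19].

A *model* $\theta$ consists of integers $1\le r,r'\le2n$, an $r\times r'$ matrix $U$, and an $r'\times r$ matrix $F_x$ for each symbol $x$. All entries lie in $[-1,1]$ and are multiples of $1/(mn^2)$. Put $M_x=UF_x$ and $M_w=M_{w_1}\cdots M_{w_k}$. Using the Frobenius norm, define a distribution on words of each length by
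$$q_\theta(w)=\frac{\|M_w\|_F^2}{\sum_{|u|=|w|}\|M_u\|_F^2}.$$
If the denominator vanishes, take the uniform distribution. Let $p(\theta)$ count the nonzero entries of $U$ and the $F_x$.

**Algorithm.**

1. Give each word of length $n$ the weight
$$\sum_\theta(mn)^{-8(p(\theta)+1)}\sum_{\mathcal I}\ \prod_{I\in\mathcal I}\frac{q_\theta(x_I)+m^{-|I|}}{2n},\tag{7}$$
where $\mathcal I$ ranges over partitions of $\{1,\dots,n\}$ into intervals.
2. Normalize these weights to a probability $Q$. Extend $Q$ past time $n$ by independent uniform symbols.
3. For a word $w$, let $Q(\cdot\,|\,w)$ be the law of the continuation given the prefix $w$. Output
$$\hat S_t=Q(\cdot\,|\,X_1\dots X_t),\qquad \tilde S=\frac1n\sum_{t=1}^nQ(\cdot\,|\,X_{n-t+1}\dots X_n).$$

The averaging in $\tilde S$ is that of Ref. [6].

The number of models with $p$ nonzero entries is at most $(2n)^2[8m(m+1)n^4]^p\le(mn)^{7(p+1)}$. The model weights in (7) therefore sum to less than one. For each model, the inner sum has total mass $n^{-1}(1+1/n)^{n-1}\le1$. Hence $Q$ is at least as large as (7).

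Define the excess code length per symbol,
$$\rho_n=\frac1n\,\mathbb E\log\frac{S_0(X_1\dots X_n)}{Q(X_1\dots X_n)}.$$

**Lemma 1.** $R_n'\le R_n\le\frac32\sqrt{\rho_n/2}+\frac9{4n}$.

*Proof.* The first inequality follows from convexity of $W$ and stationarity.

Let $\eta_j$ be the expected total variation distance between the next-symbol laws of $S_j$ and $Q(\cdot\,|\,X_1\dots X_j)$. The chain rule, Pinsker's inequality, and Jensen's inequality give $n^{-1}\sum_{j=0}^{n-1}\eta_j\le\sqrt{\rho_n/2}$.

Couple $S_t$ and $\hat S_t$ maximally, one symbol at a time. The probability that they first disagree at position $k+1$, averaged over the past, is at most $\eta_{t+k}$. In that event their Cantor images are within $b^{-k}$. Thus
$$\mathbb E\,W(\hat S_t,S_t)\le\sum_{k\ge0}b^{-k}\eta_{t+k}.$$
Sum over $t$, using $b\ge3$ and $\eta_j\le1$ for $j\ge n$. ∎

The next lemma turns any accurate pair of projections into a short code.

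**Lemma 2.** *Let $\Pi,\Pi'$ be orthogonal projections on $L^2(\mu)$ of ranks $1\le r,r'\le2n$, with orthonormal bases $(f_i)$ and $(g_j)$ of their ranges. Put*
$$\delta=\|(1-\Pi)\Psi\|^2+\|(1-\Pi')\Psi\|^2.$$
*Suppose at most $p$ of the numbers $U_{ij}=\langle f_i,g_j\rangle$ and $(F_x)_{ji}=\langle g_j,A_xf_i\rangle$ are nonzero. Then*
$$\rho_n\lesssim L^2\Bigl(\delta+\frac1n\Bigr)+L\Bigl(\frac pn+\frac1T\Bigr).$$

*Proof.* Throughout, $1\le k\le\min(T,n)$.

*Step 1: squared errors add.* Define $V_\emptyset=\Pi\Psi$ and $V_{xw}=\Pi\Pi'A_xV_w$. Let $e_k=\sum_{|w|=k}\|A_w\Psi-V_w\|^2$, and note that $e_0\le\delta$. Two applications of Pythagoras' theorem give, for any $u$ and $v$,
$$\|u-\Pi\Pi'v\|^2\le\|(1-\Pi)u\|^2+\|(1-\Pi')u\|^2+\|u-v\|^2.$$
Take $u=A_xA_w\Psi$ and $v=A_xV_w$, and sum over $x$ and $|w|=k-1$. By (5) and (6), $e_k\le4\delta+e_{k-1}$. Hence $e_k\le5k\delta$.

*Step 2: rounding.* The matrix $M_x=UF_x$ represents $\Pi\Pi'A_x$ on the range of $\Pi$. Writing $\Pi\Psi=\sum_if_i\phi_i$, with $\phi\in\mathcal K^r$ and $\|\phi\|\le1$, we have
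$$V_w=\sum_if_i\,(M_w\phi)_i.$$
The matrix $U$ is a contraction. By (5), so is the stacked map $v\mapsto(F_xv)_x$.

Round every entry to the nearest grid point. This gives a model $\theta$ with $p(\theta)\le p$; mark its matrices with tildes. Each of the two contractions moves by at most $1/n$ in Frobenius norm, so the map $v\mapsto(M_xv)_x$ moves by at most $3/n$ in operator norm. By telescoping, the map $v\mapsto(\tilde M_wv)_{|w|=k}$ has norm at most $e^3$ and lies within $3e^3k/n$ of its unrounded version. With $\tilde V_w=\sum_if_i(\tilde M_w\phi)_i$, we obtain
$$\sum_{|w|=k}\|A_w\Psi-\tilde V_w\|^2\lesssim k(\delta+1/n).\tag{8}$$

Also, $\sum_{|u|=k}\|\tilde M_u\|_F^2\le e^6r$. Put $|f|^2=\sum_if_i^2$. The Cauchy–Schwarz inequality then gives
$$\|\tilde V_w(\omega)\|^2\le|f(\omega)|^2\|\tilde M_w\|_F^2\le e^6r\,|f(\omega)|^2q_\theta(w).\tag{9}$$

*Step 3: failures are rare.* Put $\Lambda=4e^6r^2n$. Call the interval $I=\{t+1,\dots,t+k\}$ *bad* if $S_t(X_I)>\Lambda q_\theta(X_I)$.

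Since $\mathbb E|f|^2=r$, we have $|f(\omega)|^2\le rn$ outside a set of probability at most $1/n$. For such $\omega$, if $S_\omega(w)>\Lambda q_\theta(w)$, then (9) gives $\|\tilde V_w(\omega)\|<\frac12\sqrt{S_\omega(w)}$. Consequently,
$$S_\omega(w)\le4\|(A_w\Psi)(\omega)-\tilde V_w(\omega)\|^2.$$
Sum over these words and integrate. By (8) and stationarity,
$$\Pr(I\text{ is bad})\lesssim|I|(\delta+1/n).\tag{10}$$

*Step 4: restarting.* Cut $\{1,\dots,n\}$ into $\lceil n/T\rceil$ intervals of length at most $T$. Repeatedly halve any bad interval that is not a singleton. Let $\nu$ be the final number of pieces.

Every interval that could be split belongs to a fixed bisection tree with $O(L)$ levels, and the intervals on one level are disjoint. Each split adds one piece. So (10) gives
$$\mathbb E\,\nu\lesssim1+n/T+nL(\delta+1/n).$$

Every final piece $I$, starting after time $t$, is either not bad or a singleton. In both cases
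$$S_t(X_I)\le\max(\Lambda,m)\bigl(q_\theta(X_I)+m^{-|I|}\bigr).$$
The left sides multiply to $S_0(X_1\dots X_n)$. Since (7) includes every partition, it includes this random one. Therefore
$$\log\frac{S_0(X_1\dots X_n)}{Q(X_1\dots X_n)}\le8(p+1)L+\nu\log\bigl(2n\max(\Lambda,m)\bigr).$$
The last logarithm is $O(L)$. Taking expectations finishes the proof. ∎

## V. Reconstruction rates with clustering

Averaging over clusters is an orthogonal projection, as in Ulam's discretization of transfer operators [20]. Used directly in Lemma 2, it could require $mN^2$ nonzero entries. We reduce this number with a variant of the Thorup–Zwick construction [15] based on Cohen's least-element lists [16]. We include a proof of the form we need.

**Lemma 3.** *In a metric space with $K$ points, put $h=2\log_2(K+1)$. Each point $v$ can be assigned a set $\mathrm{Hub}(v)$ of at most $h$ points so that any $u,v$ have a common hub within distance $2h\,d(u,v)$ of both.*

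*Proof.* Order the points uniformly at random. Put $y$ in $\mathrm{Hub}(v)$ if it is strictly closer to $v$ than every earlier point.

Breaking distance ties in a fixed way can only enlarge this set, and makes it the set of records of a uniform permutation. Position $i$ holds a record with probability $1/i$, independently over $i$. Hence
$$\mathbb E\,2^{|\mathrm{Hub}(v)|}\le\prod_{i=1}^K(1+1/i)=K+1.$$
Some ordering therefore has $\sum_v2^{|\mathrm{Hub}(v)|}\le K(K+1)$. Fix it; all hub sets then have size at most $h$.

Given $u$ and $v$, start at $u\in\mathrm{Hub}(u)$. Suppose the current point is a hub of one endpoint but not of the other. Move to the earliest point that is at least as close to the other endpoint. This point is strictly earlier in the ordering, and is a hub of that other endpoint.

With each move, the distance from the current point to its associated endpoint grows by at most $d(u,v)$. The visited points are distinct members of $\mathrm{Hub}(u)\cup\mathrm{Hub}(v)$. The walk thus reaches a common hub within $2h-1$ moves, and the distance bound follows. ∎

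*Proof of (3).* Since $W\le1$, we may assume $mN\le n$. Choose centers $c_1,\dots,c_N$ with mean squared error $\kappa\le\kappa_T(N)+1/n$. Write $\Psi_t=\psi_T(S_t)$, and let $Z_t$ be the index of its nearest center, with ties broken in a fixed way.

For each index $z$ and symbol $x$, choose a unit vector $c_{zx}\in\mathcal K$ such that $(c_z(xw))_w$ is a nonnegative multiple of $c_{zx}$. This is the center updated by $x$. The corresponding part of $\Psi(\omega)$ is
$$(\Psi(\omega)(xw))_w=\sqrt{\lambda S_\omega(x)}\,\Psi(\omega x).$$
For unit vectors $u,v$ and scalars $\alpha,\gamma\ge0$,
$$\alpha\|u-v\|\le\|\alpha u-\gamma v\|+|\alpha-\gamma|\le2\|\alpha u-\gamma v\|.$$
Squaring and summing over $x$ gives
$$\lambda\sum_xS_\omega(x)\|\Psi(\omega x)-c_{zx}\|^2\le4\|\Psi(\omega)-c_z\|^2.$$
As $\lambda\ge1/2$, it follows that $\mathbb E\|\Psi_1-c_{Z_0X_1}\|^2\le8\kappa$. Stationarity gives $\mathbb E\|\Psi_1-c_{Z_1}\|^2=\kappa$. Hence
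$$\mathbb E\|c_{Z_0X_1}-c_{Z_1}\|^2\le16\kappa.\tag{11}$$

Apply Lemma 3 to the set of all $c_z$ and $c_{zx}$. It has at most $(m+1)N\le2n$ points, so $h\lesssim L$. Fix a common hub for each pair, and let $Y_t$ be the one for $c_{Z_{t-1}X_t}$ and $c_{Z_t}$. It is a function of the past up to time $t$. By (11),
$$\mathbb E\|\Psi_t-Y_t\|^2\le(1+8h)^2\kappa.$$

Let $\Pi$ and $\Pi'$ be conditional expectation given $Y_0$ and given $Z_0$, respectively. Conditional expectation minimizes mean squared error, so $\delta\lesssim L^2\kappa$.

Take as bases the normalized indicators $f_y$ and $g_z$ of the values with positive probability. Then $\langle f_y,g_z\rangle$ vanishes unless $y\in\mathrm{Hub}(c_z)$. Likewise, $\langle g_z,A_xf_y\rangle$ vanishes unless $y\in\mathrm{Hub}(c_{zx})$. Therefore $p\le(m+1)Nh$, and Lemma 2 gives
$$\rho_n\lesssim L^4\bigl(\kappa_T(N)+mN/n+1/T\bigr).$$
Lemma 1 now yields (3). ∎

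If $N$ states carry all but $\epsilon$ of the probability, then $\kappa_T(N)\le2\epsilon$. In the $\mathtt a^j\mathtt b^j$ and $\mathtt a^j\mathtt b^j\mathtt c^j$ processes, the letter counts in the current block determine the state. The Poisson tail lets us take $N=O(\log^2n)$ and $\epsilon=1/n$. These processes and the even process are thus reconstructed at rate $n^{-1/2}$, up to logarithms.

For the Morse–Thue process, clustering by the next $\ell$ symbols gives $N=O(\ell)$ and $\kappa_T(N)\le2\lambda^\ell$. Taking $T=\lceil\sqrt n\rceil$ and $\ell=\lceil T\log n\rceil$ gives the rate $n^{-1/4}$, up to logarithms. We do not claim that this last rate is optimal.

## VI. Reconstruction rates with multidimensional scaling

The function $\Psi$ is a Hilbert–Schmidt kernel between $L^2(\mu)$ and $\mathcal K$. By its singular value decomposition, the best rank-$r$ approximation can be taken on either side:
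$$\tau_T(r)=\min_{\operatorname{rank}\Pi\le r}\|(1-\Pi)\Psi\|^2.\tag{12}$$

*Proof of (4).* We may assume $mr^2\le n$. Take $\Pi=\Pi'$ attaining (12), with the same basis for both. Then $\delta=2\tau_T(r)$ and $p\le r+mr^2$. Lemmas 2 and 1 give (4). This completes the proof of Theorem 1. ∎

This bound can be much better than the clustering bound. Consider any hidden Markov process with $d$ hidden states, and write $S_\omega=\sum_i\pi_i(\omega)P_i$. Setting the weights below $1/n$ to zero changes the amplitude vector by at most $d/n$ in squared norm. Group the pasts by the dyadic ranges of the remaining weights. There are at most $(2+\log_2n)^d$ groups.

Within a group, the truncated $S_\omega(w)$ equals $\bar S(w)(1+\xi)$, where $\bar S$ uses the midpoint weights, $|\xi|\le1/3$, and $\xi$ is affine in $\pi$. The Taylor polynomial of $\sqrt{1+\xi}$ of degree $\lceil\log n\rceil$ has error at most $1/n$. Counting groups and monomials in (12) gives $\tau_T(r)\lesssim d/n$ for some $r\le(2+\log_2n)^{2d}$.

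For fixed $d$ and $m$, the same estimator therefore achieves $n^{-1/2}$, up to logarithms, uniformly over these processes. The specialized method of Ref. [6] has a better logarithmic factor on this family.

## VII. Limits on reconstruction

### A. The exponents are sharp

We use Assouad's method [21] on the chains (1). Two next-symbol laws of these chains have relative entropy at most $a\log\frac{1+a}{1-a}\le3a^2$.

**Lemma 4.** *Suppose $k\ge2$, $2k\le n$, $a\le1/(4k)$, and $48na^2\le2^k$. For any estimators, the averages of $R_n$ and of $R_n'$ over uniformly random $\zeta$ are at least $a/24$.*

*Proof.* Fix $t\in\{k,\dots,n\}$ and condition on $X_{t-k+1}\dots X_t=v$. This event has probability $2^{-k}$ for every $\zeta$. Let $u$ be the last $k-1$ symbols of $v$, and let $\zeta'$ differ from $\zeta$ only at $u$. By (2), the two states at time $t$ are at least $a/3$ apart.

Given $v$, generate the rest of the record outward, first to the right and then to the left. Each factor in (1) generates one symbol, with conditional probabilities $(1\pm a)/2$. Factor $i$ contributes to the relative entropy between the two conditional laws only when $X_{i+1}\dots X_{i+k-1}=u$.

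Fewer than $2k$ of these words overlap the conditioned block. Each of the others equals $u$ with probability at most $((1+a)/2)^{k-1}\le4\cdot2^{-k}$. The conditional relative entropy is thus at most
$$3a^2(2k+4n2^{-k})\le\tfrac12.$$
By Pinsker's inequality, the conditional laws are within $1/2$ in total variation. The conditional errors at time $t$ under $\zeta$ and $\zeta'$ therefore sum to at least $a/6$.

Averaging over $\zeta$ and $v$ gives error at least $a/12$ at time $t$. This holds for $t=n$ and for at least half of all times. ∎

*Proof of the lower bound for $\mathcal C_D$.* Suppose two pasts share their last $j<k$ symbols. Along a common continuation, their transition laws can differ only during the first $k-j$ steps. Their futures therefore have relative entropy at most $3a^2(k-j)$. Clustering by the last $j$ symbols gives
$$\kappa_T(2^j)\le3a^2(k-j)\qquad(0\le j\le k).\tag{13}$$

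Take $a^2=c_0\,2^{-2k/D}$, with $c_0>0$ so small that $3c_0\,i\,2^{-2(i-1)/D}\le G$ for every $i\ge1$. For $2^j\le N<2^{j+1}$ with $j<k$, (13) gives $\kappa_T(N)\le GN^{-2/D}$. For $N\ge2^k$ the residual vanishes. So every $P_\zeta$ lies in $\mathcal C_D$.

Choose the least $k$ with $48na^2\le2^k$. Then $a$ has order $n^{-1/(D+2)}$ and $k=O(\log n)$. Lemma 4 applies for large $n$. ∎

*Proof of the lower bound for $\mathcal M_\beta$.* Take $k$ even. By (13), $\tau_T(r)\le3ka^2$ for every $r\ge1$, and $\tau_T(r)=0$ for $r\ge2^k$. We also claim that
$$\tau_T(r)\le k^2a^4\qquad(r\ge3\cdot2^{k/2}).\tag{14}$$

For a past $\omega=\dots x_{-1}x_0$ and a binary word $w=x_1\dots x_\ell$, put $\sigma_i=x_{i-k}\,\zeta(x_{i-k+1}\dots x_{i-1})\,x_i$. Then
$$\sqrt{S_\omega(w)}=2^{-\ell/2}\prod_{i=1}^\ell(\gamma+\alpha\sigma_i),$$
where $\gamma\pm\alpha=\sqrt{1\pm a}$. In particular, $\gamma^2+\alpha^2=1$ and $0\le\alpha\le a$.

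Only the first $k'=\min(k,\ell)$ factors involve the past. Expand their product and discard all terms of degree at least two in the $\sigma_i$. In the squared norm of the discarded part, the later factors sum out to one. What remains is an average over uniform symbols, under which $\sigma_1,\dots,\sigma_{k'}$ are independent fair signs. For every $\ell$, the squared error is therefore
$$\sum_{j\ge2}\binom{k'}j\alpha^{2j}\gamma^{2(k'-j)}\le\binom k2\alpha^4\le k^2a^4.$$

As a function of the past, the retained part is a linear combination of $1,\sigma_1,\dots,\sigma_{k'}$. The constant and all $\sigma_i$ with $i>k/2$ depend only on the last $k/2$ past symbols. For $i\le k/2$, varying $w$ produces at most $2^i$ functions $\sigma_i$. All retained parts thus lie in one space of dimension at most $3\cdot2^{k/2}$. Now (12) proves (14).

Take $a^2=c_0\,2^{-k\beta/2}/k$, with $3^{1+\beta}c_0\le G$ and $c_0^2\le G$. The three bounds on $\tau_T$ place every $P_\zeta$ in $\mathcal M_\beta$. For the least even $k$ with $48na^2\le2^k$, the coupling $a$ has order
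$$n^{-\beta/(2\beta+4)}(\log n)^{-1/(\beta+2)}.$$
Lemma 4 applies for large $n$, completing the proof of Theorem 2. ∎

### B. Long horizons are needed

One might hope to replace the amplitude geometry in Theorem 2 by the Cantor–Wasserstein geometry itself. This is impossible.

**Proposition 1.** *For every $D>0$ there are $G,c>0$ with the following property. Consider the ergodic processes whose states can be covered, almost surely and for every $\epsilon\le1$, by $G\epsilon^{-D}$ balls of $W$-radius $\epsilon$. Their minimax risks $R_n$ and $R_n'$ are at least $c$ for every $n$.*

*Proof.* Choose $\ell\ge2$ with $2^{1/\ell}\le b^D$. Call every $\ell$th position free, with a uniformly random phase, and write $-1$ at all other positions. Under $P_*$ the free symbols are independent fair signs. Under $P_y$ they repeat a word $y\in\{\pm1\}^n$ periodically, with a uniformly random shift.

The process $P_*$ has $\ell$ states. The states of $P_y$ are point masses with at most $\ell\,2^{\lceil j/\ell\rceil}$ distinct prefixes of length $j$. States sharing such a prefix are within $b^{-j}$. So all these processes qualify with $G=2\ell b^D$.

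For uniformly random $y$, the record and phase have the same joint law as under $P_*$. Couple them to be equal. With probability $1/\ell$ position $t+1$ is free, and then (2) puts the two states at time $t$ at least $1/6$ apart. The two expected errors sum to at least $1/(6\ell)$. ∎

### C. Fixed windows are slower

For any window length $k$ chosen in advance, the counting method of Ref. [3] has error of order at least $1/\log n$ on some process with $O(\log n)$ states. Here the error is averaged over the times at which the method gives an estimate.

If $k\ge3\log_2n$, take a fair coin. With probability at least $1-1/n$ all observed windows differ. Every estimate is then a point mass, with error at least $1/6$.

If $k<3\log_2n$, periodically repeat $k+1$ copies of $-1$ followed by one $+1$. In each period, the window of $k$ copies of $-1$ precedes each of the two symbols once. By (2), any function of the window incurs error at least $1/3$ per period.

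On both processes, Theorem 1 gives $n^{-1/2}$ up to logarithms.

## VIII. Concluding remarks

Clustering and multidimensional scaling were introduced in Ref. [3] as ways to view predictive states. Applied to the amplitude embedding, they also bound the data needed to reconstruct those states. Up to logarithms, an accurate description by $N$ clusters costs $mN/n$ in squared error, and one by $r$ linear coordinates costs $mr^2/n$. One estimator achieves both without knowing which description is better, and neither the power of $N$ nor that of $r$ can be lowered.

Two limitations remain. The upper and lower bounds differ by logarithmic factors. The estimator is also a finite but exponentially large sum, so the result settles the statistical exponents without supplying a fast algorithm. Finding natural conditions under which these rates can be attained efficiently is an open problem.
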